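\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eb}{\mathbf e}
\newcommand{\kb}{\mathbf k}
\newcommand{\mb}{\mathbf m}
\newcommand{\nb}{\mathbf n}
\newcommand{\tb}{\mathbf t}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\fff}{\mathrm{I}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\w}{\wedge}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Maximally flexible shape operators]
{On shape operators with a three-parameter family of realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the classification, due to Finikoff and Gambier,
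Ferapontov, and Bryant, of the nondegenerate, invertible shape operators that
are locally realized by a $3$-parameter family of noncongruent surfaces in
Euclidean space. The compatibility condition of the problem is reduced to one
four-term identity, which shows that the product of two invariants of the
operator is constant. If the constant is zero, the operator is locally of
Type~I. Otherwise, a single differentiation shows that it is of Type~II.

Short derivations are also given of the normal forms of both types and of the
fact that their realizations can be found by quadrature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The shape operator}
A connected surface $\xb:D\to\bbE^3$ with unit normal $\nb$ is determined, up
to congruence, by its fundamental forms $\fff=\d\xb\cdot\d\xb$ and
$\sff=-\d\nb\cdot\d\xb$. Part of this information is recorded by the
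\emph{shape operator}, the endomorphism $S$ of $TD$ for which
$\sff(\cdot\,,\cdot)=\fff(S\,\cdot\,,\cdot)$. When $S$ is given in advance, a
pair $(\xb,\nb)$ having $S$ as its shape operator is a \emph{realization}
of~$S$. Most endomorphisms have no realization. This article concerns those
that have as many as possible. All data are assumed to be smooth.

\subsection{Earlier work}
Finikoff and Gambier~\cite{FG} found in 1933 that, molding surfaces aside, the
realizations of an umbilic-free operator depend on at most three constants.
They gave examples that attain the bound, among them the quadrics and the
cyclides of Dupin. Their list was completed by Ferapontov~\cite{Fe1}, who added
a family containing the conformal images of surfaces of revolution. This
account of the two papers follows the survey~\cite{Fe2}.

Bryant~\cite{Br} rederived the classification by moving frames and showed that
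the realizations can be computed by quadrature. He attaches to $S$ a coframing
$(\theta_1,\theta_2)$ with structure functions $K_1$ and $K_2$, and writes the
realization equations as a total differential system in three unknowns. His
classification \cite[Theorem~2]{Br}, which is Theorem~\ref{thm:main} below,
says that this system is Frobenius in exactly two situations. Either one of
the $K_i$ is locally equal to $1$ and the other obeys a first order equation
(Type~I), or $K_1=K_2=-2$ (Type~II).

The proof in~\cite[\S2.5]{Br} obtains four equations on $K_1$ and $K_2$, two of
them of second order. Two of the four are solved and substituted back, and the
compatibility condition is computed a second time. An overdetermined system is
then studied on the open set where $(K_1-1)(K_2-1)\ne0$, and this set is shown
to be empty or all of~$D$. Finally, the Frobenius property is checked for each
of three resulting systems.

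\subsection{The new argument}
The proof below rests on a conserved quantity. Put $u=1-K_1$ and $v=1-K_2$.
With suitable unknowns $a$, $b$, and $P=1-Q$, and two explicit invariants $M$
and $N$, the whole compatibility condition reads
\[
M_1\,a+N_2\,b+(3M-3-uv)\,P+(3N-3-uv)\,Q=0,
\]
where the subscripts denote derivatives with respect to the coframing. The
identity takes a few lines to derive (Lemma~\ref{lem:key}), and it shows at
once that $uv$ \emph{is constant}.

The two types are therefore separated, on all of $D$, according to whether one
number vanishes. No second order equation on the $K_i$ has to be expanded, the
compatibility condition is computed only once, and the converse is a
substitution. Every step of the calculation is displayed. The only results
quoted are the theorems of Bonnet and Frobenius and the basic theory of linear
ordinary differential equations.

The classification is complete at the end of \S\ref{ssec:types}.
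Section~\ref{sec:int} then recovers the normal forms and the integration by
quadrature, including \cite[Theorems 3 and 4]{Br}. The examples and global
constructions of~\cite{Br} are not revisited.

\subsection{Attributions}
The theorems in this article are known; what is offered is the proof. The
coframing and the linear system of \S\S\ref{ssec:coframe}--\ref{ssec:system}
are Bryant's, as are the rectangle argument in \S\ref{sssec:zero} and the form
of the answers in Section~\ref{sec:int}. The use of the radii of curvature
goes back to Finikoff and Gambier. The appearance of a constant has a precedent
in Lie sphere geometry, where the surfaces with a $3$-parameter family of
deformations are characterized by
$\partial_1\partial_2\ln p=\partial_1\partial_2\ln q=c\,pq$ with $c$ constant.
See \cite[\S3]{Fe3}, where the calculation is traced to Finikoff. The condition
that $M=N$ be constant is the analogue of those equations. The new points are
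the four-term form of the identity and the use of the first integral $uv$ to
decide the classification.

\section{The Compatibility Analysis}

\subsection{The coframing}\label{ssec:coframe}
Let $D$ be a connected surface, and let $S:TD\to TD$ have real eigenvalues $A$
and $B$ that are nowhere equal. Split the differential of a function as
$\d f=\d'f+\d''f$, where $\d'f$ annihilates the $B$-eigenline and $\d''f$
annihilates the $A$-eigenline. Assume that $S$ is \emph{nondegenerate}, meaning
that $\d''A$ and $\d'B$ have no zeros, and \emph{invertible}. With $U=1/A$ and
$V=1/B$, the forms
\begin{equation}\label{eq:theta}
\theta_1=\frac{\d'V}{V-U}\,,\qquad\theta_2=\frac{\d''U}{U-V}
\end{equation}
are a coframing of $D$. Define functions $u=1-K_1$ and $v=1-K_2$ by
\begin{equation}
\d\theta_1=(1-u)\,\theta_1\w\theta_2\,,\qquad
\d\theta_2=(1-v)\,\theta_2\w\theta_1\,.
\end{equation}
For a function $f$, write $\d f=f_1\theta_1+f_2\theta_2$. (Subscripts on $K$,
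on forms, on constants, and on boldface letters are only labels.) Then
\begin{equation}\label{eq:d}
\d(f\theta_1+g\theta_2)
=\bigl[\,g_1+(v-1)g-f_2-(u-1)f\,\bigr]\,\theta_1\w\theta_2\,.
\end{equation}

\subsection{The structure equations}
Suppose for the moment that $D$ is simply connected. A realization has a
principal orthonormal frame $(\eb_1,\eb_2,\eb_3)$ with $\eb_3=\nb$, for which
$\d\xb=\eb_1\omega_1+\eb_2\omega_2$ and $\d\eb_i=\sum_j\eb_j\omega_{ji}$ with
$\omega_{ij}=-\omega_{ji}$. For exactly one choice of the signs of $\eb_1$ and
$\eb_2$, there are positive functions $a$ and $b$ such that
\begin{equation}\label{eq:forms}
\omega_{31}=\frac{\theta_1}{\sqrt a}\,,\qquad
\omega_{32}=\frac{\theta_2}{\sqrt b}\,,\qquad
\omega_1=U\omega_{31}\,,\qquad\omega_2=V\omega_{32}\,.
\end{equation}
By Bonnet's theorem, the forms \eqref{eq:forms} come from a realization, unique
up to congruence, if and only if some $1$-form $\omega_{12}$ satisfies
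\begin{equation}
\begin{gathered}
\d\omega_1=-\omega_{12}\w\omega_2\,,\qquad\d\omega_2=\omega_{12}\w\omega_1\,,\\
\d\omega_{31}=-\omega_{12}\w\omega_{32}\,,\qquad
\d\omega_{32}=\omega_{12}\w\omega_{31}\,,\qquad
\d\omega_{12}=\omega_{31}\w\omega_{32}\,.
\end{gathered}
\end{equation}
Given the third and fourth equations, the first two say that
$\d U\w\omega_{31}=(U-V)\,\omega_{12}\w\omega_{32}$ and
$\d V\w\omega_{32}=(U-V)\,\omega_{12}\w\omega_{31}$. By \eqref{eq:theta}, this
means that
\begin{equation}\label{eq:w12}
\omega_{12}=-\sqrt b\,\omega_{31}+\sqrt a\,\omega_{32}\,.
\end{equation}
The third and fourth equations become $\d\omega_{31}=\omega_{31}\w\theta_2$ and
$\d\omega_{32}=\omega_{32}\w\theta_1$. These give
$\d\omega_{12}=(P+Q)\,\omega_{31}\w\omega_{32}$, where
\begin{equation}
P=\tfrac12a_1-a,\qquad Q=\tfrac12b_2-b.
\end{equation}
Thus the congruence classes of realizations correspond to the positive
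solutions of
\begin{equation}\label{eq:ab}
a_2=2ua,\qquad b_1=2vb,\qquad P+Q=1.
\end{equation}
Exchanging the two principal directions exchanges $(a,P,u)$ with $(b,Q,v)$ and
the index $1$ with the index $2$. This symmetry halves each calculation below.

\subsection{The total system}\label{ssec:system}
Apply \eqref{eq:d} to the closed form $\frac12\d a=(a+P)\theta_1+ua\,\theta_2$.
The result is
\[
u_1a+2u(a+P)+(v-1)ua=2ua+P_2+(u-1)(a+P).
\]
This equation and its mirror image say that $P_2=F$ and $Q_1=G$, where
\begin{equation}\label{eq:FG}
\begin{aligned}
F&=(1+u)P+Ma, &\qquad M&=u_1-2u+uv+1,\\
G&=(1+v)Q+Nb, &\qquad N&=v_2-2v+uv+1.
\end{aligned}
\end{equation}
So \eqref{eq:ab} is equivalent to the following system for $(a,b,P)$, in which
$Q$ stands for $1-P$:
\begin{equation}\label{eq:total}
\begin{aligned}
\d a&=2(a+P)\,\theta_1+2ua\,\theta_2\,,\\
\d b&=2vb\,\theta_1+2(b+Q)\,\theta_2\,,\\
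\d P&=-G\,\theta_1+F\,\theta_2\,.
\end{aligned}
\end{equation}
It makes sense whether or not $D$ is simply connected. It is the $abp$ system
of~\cite{Br}, with $p=P-Q$. It is \emph{Frobenius} if the exterior derivatives
of its right hand sides, evaluated by means of the system itself, vanish for
all values of $a$, $b$, and~$P$.

\begin{proposition}\label{prop:three}
If $D$ is simply connected, the congruence classes of realizations of $S$ form
a convex subset of the affine space of solutions of \eqref{eq:total}. This
space has dimension at most $3$, with equality if and only if the system is
Frobenius.
\end{proposition}

\begin{proof}
The conditions $a>0$ and $b>0$ are convex. Along a path, \eqref{eq:total} is an
inhomogeneous linear ODE, so a solution is determined by its value at any one
point. If the dimension is $3$, every value is attained at every point, and the
system is Frobenius. Conversely, Frobenius' theorem gives a local solution for
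each initial value, and linearity extends it over~$D$.
\end{proof}

\subsection{A first integral}

\begin{lemma}\label{lem:key}
The system \eqref{eq:total} is Frobenius if and only if
\begin{equation}\label{eq:key}
M=N=1+\tfrac13uv\qquad\text{and}\qquad uv\ \text{is constant}.
\end{equation}
\end{lemma}

\begin{proof}
The first two right hand sides are closed because $P_2=F$ and $Q_1=G$. By
\eqref{eq:d}, the derivative of the third is $\Omega\,\theta_1\w\theta_2$, where
\[
\Omega=\bigl[F_1+(v-1)F\bigr]+\bigl[G_2+(u-1)G\bigr].
\]
Differentiating $F$ gives
\[
F_1=u_1P-(1+u)G+M_1a+2M(a+P).
\]
Substitute $Ma=F-(1+u)P$ and $u_1-2u=M-1-uv$. This yields the first of the
following formulae, and the second is its mirror image:
\begin{align*}
F_1+(v-1)F&=M_1a+(3M-3-uv)P+(1+v)F-(1+u)G,\\
G_2+(u-1)G&=N_2b+(3N-3-uv)Q+(1+u)G-(1+v)F.
\end{align*}
The terms in $F$ and $G$ cancel in the sum, so
\begin{equation}\label{eq:Omega}
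\Omega=M_1\,a+N_2\,b+(3M-3-uv)\,P+(3N-3-uv)\,Q.
\end{equation}
The functions $a$, $b$, $P$, $1-P$ are linearly independent on $\bbR^3$. Hence
$\Omega$ vanishes identically if and only if $M=N=1+\frac13uv$ and
$M_1=N_2=0$. When $M=N$, the last two equations say that $\d M=0$.
\end{proof}

\subsection{The two types}\label{ssec:types}
Assume that \eqref{eq:total} is Frobenius, and let $c$ be the constant value of
$uv$. By \eqref{eq:FG} and \eqref{eq:key},
\begin{equation}\label{eq:uv}
u_1=2u-\tfrac23c\,,\qquad v_2=2v-\tfrac23c\,.
\end{equation}

\subsubsection{The constant is zero}\label{sssec:zero}
Here $u_1=2u$ and $v_2=2v$. Take a coordinate rectangle on which $\theta_1$ is
a multiple of $\d x$ and $\theta_2$ is a multiple of $\d y$. The two equations
are homogeneous linear ODE along its horizontal and vertical lines,
respectively. If $u(x',y')\ne0$ and $v(x'',y'')\ne0$, it follows that
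$uv\ne0$ at $(x'',y')$, contrary to $c=0$. So one of $u$ and $v$ vanishes on
the whole rectangle. Hence the interiors of the zero sets of $u$ and $v$
cover~$D$.

\subsubsection{The constant is not zero}
Now $u$ and $v$ have no zeros, and \eqref{eq:uv} together with $(uv)_2=0$ gives
\begin{equation}\label{eq:du}
u_1=\tfrac23u(3-v),\qquad u_2=\tfrac23u(u-3).
\end{equation}
Apply \eqref{eq:d} to $\d u$. Since $(u_2)_1=(\frac43u-2)u_1$ and, by
\eqref{eq:uv}, $(u_1)_2=2u_2$, the result is
\[
0=(\tfrac13u-1)\,u_1+(v-3)\,u_2=\tfrac49\,u\,(u-3)(v-3).
\]
Thus $u$ takes no values other than $3$ and $c/3$. As $D$ is connected, $u$ is
constant, and then \eqref{eq:du} gives $u=v=3$.

\smallskip
These two cases prove the necessity in the following theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a nondegenerate, invertible operator on a connected surface $D$. The
system \eqref{eq:total} is Frobenius if and only if one of the following holds.
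\begin{enumerate}
\item[\upshape(I)] $D$ is the union of two open sets $D_1$ and $D_2$, possibly
empty, such that
\[
\begin{aligned}
K_1&=1\quad\text{and}\quad
\d K_2\equiv2(K_2-1)\,\theta_2\ \bmod\theta_1&&\text{on }D_1\,,\\
K_2&=1\quad\text{and}\quad
\d K_1\equiv2(K_1-1)\,\theta_1\ \bmod\theta_2&&\text{on }D_2\,.
\end{aligned}
\]
\item[\upshape(II)] $K_1=K_2=-2$ on $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only sufficiency remains. On $D_1$ one has $u=0$ and $v_2=2v$, so $uv=0$ and
$M=N=1$; the same values are found on $D_2$. In case (II), $u=v=3$, so $uv=9$
and $M=N=4$. In each case \eqref{eq:key} holds.
\end{proof}

\begin{corollary}
Every point of $D$ has a neighborhood on which $S$ has a $3$-parameter family
of noncongruent realizations if and only if {\upshape(I)} or {\upshape(II)}
holds.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:three} on small discs. For existence, let the
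initial values at the given point range over a closed ball in
$\{a>0,\ b>0\}$. The corresponding $a$ and $b$ remain positive on a common
neighborhood.
\end{proof}

\begin{definition}
As in~\cite{Br}, $S$ is of \emph{Type I} if (I) holds with $D_1=D$ or $D_2=D$,
and of \emph{Type II} if (II) holds.
\end{definition}

\begin{remark}[The meaning of $M$ and $N$]
The expression $-2\Omega$, written out in terms of $K_1$, $K_2$, and $p$, is
the compatibility relation of \cite[\S2.5.5]{Br}. The following observation,
which is not needed above, explains why two of its coefficients are
derivatives. Put
\[
\sigma=(1+v)\theta_1+(1+u)\theta_2\,,\qquad
\gamma=(1-v)\theta_1-(1-u)\theta_2\,.
\]
Then $\d\theta_1=\gamma\w\theta_1$ and $\d\theta_2=-\gamma\w\theta_2$, so
$\gamma$ is the connection form of the Lorentzian metric
$h=\theta_1\circ\theta_2$. By \eqref{eq:d},
\[
\d\sigma=(M-N)\,\theta_1\w\theta_2\,,\qquad
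\d\gamma=(M+N)\,\theta_1\w\theta_2\,.
\]
If $M=N$, write $\sigma=\d z/z$ locally, and let $\tb_1,\tb_2$ be dual to
$\theta_1,\theta_2$. Then \eqref{eq:ab} says that the Lie derivative of $h$
along $(a\tb_1+b\tb_2)/z$ is $2h/z$. Differences of solutions thus give Killing
fields of $h$. The constancy of $M+N$ reflects the classical fact that a
surface with three independent Killing fields has constant curvature.
\end{remark}

\begin{remark}[Noninvertible operators]
The bound in Proposition~\ref{prop:three} holds on a principal coordinate
rectangle even if $AB$ has zeros \cite[Theorem~1]{Br}. Write
$\fff=\d x^2/\alpha+\d y^2/\beta$, and put $s=B_x/(A-B)$ and $t=A_y/(B-A)$,
which have no zeros. The Codazzi and Gau{\ss} equations are
\[
\alpha_y=-2t\alpha,\quad\beta_x=-2s\beta,\quad
\tfrac12s\alpha_x+(s_x+s^2)\alpha+\tfrac12t\beta_y+(t_y+t^2)\beta=-AB.
\]
Consider a solution of the associated homogeneous system with
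$\alpha=\alpha_x=\beta=0$ at $(x_0,y_0)$. The first equation gives
$\alpha=\alpha_x=0$ on $x=x_0$. The third then gives $\beta=0$ on that line,
and the second gives $\beta\equiv0$. Finally, the third gives $\alpha=0$ on
$y=y_0$, and the first gives $\alpha\equiv0$.
\end{remark}

\section{Integration of the Two Types}\label{sec:int}

This section is local, and neighborhoods are shrunk as needed. By
\eqref{eq:theta}, the operators with a given coframing correspond to the
solutions of
\begin{equation*}
V_1=V-U,\qquad U_2=U-V\tag{3.0}\label{eq:UV}
\end{equation*}
for which $U$, $V$, and $U-V$ have no zeros. Once the normal $\eb_3$ of a
realization is known, \eqref{eq:forms} gives the surface by quadrature:
\begin{equation*}
\xb=-\int\bigl(U\,\d'\eb_3+V\,\d''\eb_3\bigr).\tag{3.0$'$}\label{eq:x}
\end{equation*}

\subsection{Type I}
By symmetry, assume that $u=0$ and $v_2=2v$.

\subsubsection{Coordinates}
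By \eqref{eq:d}, the form $(1+v)\theta_1+\theta_2$ is closed. Write it as
$\d z/z$ with $z>0$. Then $z_2=z$, so $z\theta_1$ is closed as well; write it
as $\d x$. Since $(v/z^2)_2=0$, one has $v=\mu(x)z^2$ for some function $\mu$.
Two quadratures have thus produced the normal form
\begin{equation}\label{eq:nf}
\theta_1=\frac{\d x}z\,,\qquad
\theta_2=\frac{\d z-\bigl(1+\mu(x)z^2\bigr)\d x}z\,.
\end{equation}
Conversely, any coframing \eqref{eq:nf} has $u=0$ and $v=\mu z^2$, and hence
$v_2=2v$.

Let $\phi(x)$ and $\chi(x)$ be the solutions of
\begin{equation}\label{eq:ode}
\xi''+\mu\,\xi=0
\end{equation}
with $(\phi,\phi',\chi,\chi')=(1,0,0,1)$ at the base point, so that
$\phi\chi'-\chi\phi'=1$. Define
\[
y=\frac{\chi-z\chi'}{\phi-z\phi'}\,,\qquad\psi(x,y)=\chi(x)-y\,\phi(x).
\]
Then $(x,y)$ are coordinates, and
\[
z=\psi/\psi_x\,,\qquad\phi-z\phi'=1/\psi_x\,,\qquad
z_x=1+\mu z^2,\qquad z_y=-1/\psi_x^2\,.
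\]
Consequently $\theta_1=\d x/z$ and $\theta_2=-\d y/(\psi\psi_x)$, so these
coordinates are principal.

\subsubsection{The operator}
The equations \eqref{eq:UV} now read $U=V-zV_x$ and $U_y=V_x/\psi_x^2$. Given
the first, the second is $V_y=zV_{xy}$, that is, $(V_y/\psi)_x=0$. Hence
$V_y=-\psi\,g''(y)$ for some function $g$, and the general solution is
\begin{equation}\label{eq:UVsol}
U=f(x)-\frac{\psi f'(x)+g(y)}{\psi_x}\,,\qquad
V=f(x)-\phi(x)\,g(y)-\psi\,g'(y).
\end{equation}

\begin{theorem}
Up to exchanging its principal directions, an operator of Type~I is locally
\[
S=\frac1U\,\frac{\partial}{\partial x}\otimes\d x
+\frac1V\,\frac{\partial}{\partial y}\otimes\d y,
\]
with $U$ and $V$ given by \eqref{eq:UVsol}, where $\psi=\chi-y\phi$ and
$\phi\chi'-\chi\phi'=1$. The coordinates and the four functions are obtained
from $S$ by algebraic operations, differentiation, quadratures, and the
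solution of \eqref{eq:ode}. Conversely, any such $\phi$, $\chi$, $f$, $g$
define an operator of Type~I wherever $\psi_x$, $U$, $V$, and $U-V$ are
nonzero.
\end{theorem}

\begin{proof}
For the converse, $\phi\chi''=\chi\phi''$ shows that $\phi$ and $\chi$ solve a
common equation \eqref{eq:ode}. Put $z=\psi/\psi_x$, which is nonzero because
$zV_x=V-U$. Read backwards, the calculation above shows that $U$ and $V$
satisfy \eqref{eq:UV} for the coframing \eqref{eq:nf}.
\end{proof}

\subsubsection{The realizations}
If $\xi(x)$ solves \eqref{eq:ode} and $\eta=\xi-z\xi'$, then
\[
\d\xi=(\xi-\eta)\,\theta_1\,,\qquad
\d\eta=v\eta\,\theta_1+(\eta-\xi)\,\theta_2\,.
\]
Thus $(a,b)=(-\xi^2,\eta^2)$ satisfies the homogeneous form of \eqref{eq:ab},
with $P=\xi\eta=-Q$, while $(a,b)=(-1,0)$ satisfies \eqref{eq:ab} itself. For
$\xi=\phi$ and $\xi=\chi$, the values of $\eta$ are $1/\psi_x$ and $y/\psi_x$.
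By linearity and Proposition~\ref{prop:three}, the general solution is
\begin{equation}
a=-1-c_0\phi^2-2c_1\phi\chi-c_2\chi^2,\qquad
b=\frac{c_0+2c_1y+c_2y^2}{\psi_x^2}\,.
\end{equation}

Fix a positive solution. In the corresponding realization, put
\[
\wb=\eb_1-\sqrt a\,\eb_3\,,\qquad\mb=\sqrt b\,\eb_2+Q\,\eb_3\,.
\]
With $u=0$ and $M=N=1$, the system \eqref{eq:total} gives
\[
\d\sqrt a=(a+P)\,\omega_{31}\,,\qquad
\d\sqrt b=v\sqrt b\,\theta_1+(b+Q)\,\omega_{32}\,,
\]
and $\d Q=\bigl((1+v)Q+b\bigr)\theta_1-(a+P)\theta_2$. Together with
\eqref{eq:w12}, these yield
\begin{equation}
\begin{aligned}
\d\wb&=(\mb+\sqrt a\,\wb)\,\omega_{31}\,,\\
\d\mb&=\bigl(v\sqrt a\,\mb-(b+Q)\,\wb\bigr)\,\omega_{31}
+(\mb+\sqrt a\,\wb)\,\theta_2\,.
\end{aligned}
\end{equation}
So the independent vectors $\wb$ and $\mb$ span a fixed plane. Orthonormalize
them to $\kb_1,\kb_2$, and complete these to an orthonormal frame with a
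constant vector $\kb_3$. The $\kb_i$ are known combinations of the $\eb_i$, so
$\kb_2\cdot\d\kb_1$ is a known $1$-form. It is the differential of the angle
$\tau$ through which $\kb_1$ turns in the plane. After one quadrature, and up
to congruence,
\[
\kb_1=(\cos\tau,\sin\tau,0),\qquad\kb_2=(-\sin\tau,\cos\tau,0),\qquad
\kb_3=(0,0,1).
\]
This determines $\eb_3$.

Note also that $\wb$ and $\eb_3\cdot\wb=-\sqrt a$ are constant on each curve
$x=\text{const}$. The Gau{\ss} images of these curves are therefore arcs of
circles whose centers lie on one great circle.

\subsection{Type II}
Assume that $u=v=3$.

\subsubsection{Coordinates and the operator}
The form $\theta_1+\theta_2$ is closed. Write it as $-\d Z/(2Z)$ with $Z>0$. By
\eqref{eq:d}, $-2Z\theta_1$ is closed; write it as $\d X$, and put $Y=X-Z$. Then
\begin{equation}
\theta_1=-\frac{\d X}{2Z}\,,\qquad\theta_2=\frac{\d Y}{2Z}\,.
\end{equation}
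The equations \eqref{eq:UV} become $U_Y=V_X=(U-V)/(2Z)$. So the operators of
Type~II are given by $U=\Phi_X$ and $V=\Phi_Y$, where $\Phi$ is a solution of
the Euler equation
\begin{equation}
2(X-Y)\,\Phi_{XY}=\Phi_X-\Phi_Y
\end{equation}
for which $\Phi_X$, $\Phi_Y$, and their difference have no zeros.

\subsubsection{The realizations}
For a monic cubic polynomial $q$, put
\begin{equation}
a=-q(X)/Z^3,\qquad b=q(Y)/Z^3.
\end{equation}
Then $a_2=6a$, $b_1=6b$, and
\[
Z^2(P+Q)=q'(X)+q'(Y)-2\,\frac{q(X)-q(Y)}{X-Y}\,.
\]
The right hand side is linear in $q$, vanishes on polynomials of degree at most
$2$, and equals $Z^2$ for $q(t)=t^3$. Thus \eqref{eq:ab} holds, and by
Proposition~\ref{prop:three} these are all of its solutions.

If $a$ and $b$ are positive, then $q(X)<0<q(Y)$. So $q$ has three real roots,
separated by $Y$ and $X$. Define the classical sphero-conal map $\nb$, with one
positive component $n_\lambda$ for each root $\lambda$, by
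\begin{equation}
n_\lambda^2=\frac{(\lambda-X)(\lambda-Y)}{q'(\lambda)}\,,
\quad\text{so that}\quad
R(t):=\frac{(t-X)(t-Y)}{q(t)}=\sum_\lambda\frac{n_\lambda^2}{t-\lambda}\,.
\end{equation}
Letting $t\to\infty$ gives $|\nb|=1$. Since
$\partial n_\lambda/\partial X=n_\lambda/(2(X-\lambda))$, and likewise for $Y$,
\[
\begin{gathered}
|\nb_X|^2=-\tfrac14R'(X)=\frac1{4Z^2a}\,,\qquad
|\nb_Y|^2=-\tfrac14R'(Y)=\frac1{4Z^2b}\,,\\
\nb_X\cdot\nb_Y=\frac{R(Y)-R(X)}{4Z}=0.
\end{gathered}
\]
Thus $\nb$ and $\eb_3$ induce the same metric $\omega_{31}^2+\omega_{32}^2$ from
the unit sphere, and so $\eb_3=\nb$ up to an orthogonal transformation. The
relations $R(X)=R(Y)=0$ show that the Gau{\ss} images of the principal curves
are confocal spherical conics.

\smallskip
The normal has now been found for both types, and \eqref{eq:x} gives the last
result.

\begin{theorem}
The local realizations of an operator of either type can be computed by
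algebraic operations, differentiation, and quadratures, together with, for
Type~I, the solution of the single linear equation \eqref{eq:ode}.\qed
\end{theorem}

\end{document}
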